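\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\win}{\mathrm{win}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\title{Winning Between the Limits:\\ Committee Thresholds for All Numbers of Voters and Candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an election with $n$ independent, uniformly random rankings of $m$ candidates, how large a share of the voters can a committee of $k$ candidates secure against every outsider? Lin, Qin, Wang, and Xia answered this question when $m\to\infty$ first and $n$ is large. The threshold is then $1-\frac1k$ for $\alpha$-winning sets and $\frac12-\frac1{2k}$ for $\alpha$-dominating sets. Taking the limits in the other order gives $1-\frac1{k+1}$ and $\frac12$, and they asked what happens in between.

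For every fixed $k$, we determine both thresholds for all $n$ and $m$. Each is a function of
\[
c=\frac{\ln m}{n},
\]
given by a finite-dimensional variational formula. The error is $O(n^{-1/2})$ uniformly in $m$, which is the optimal order for a uniform bound. The previously known thresholds are the limits $c\to0$ and $c\to\infty$, and every $c\in(0,\infty)$ gives a value strictly between them. We find the leading correction at both ends and prove that the winning threshold strictly decreases in $c$. For dominating sets we show that symmetry breaks. Equal weights on the committee members suffice in both limits, but they are suboptimal for every $c\in(0,\infty)$ and every $k\ge2$.
\end{abstract}

\section{Introduction}
Suppose that each of $n$ voters ranks $m$ candidates. By Condorcet's paradox, there may be no candidate who beats every rival by a majority. One response is to elect a committee $S$ of $k$ candidates and to replace the majority by a fraction $\alpha$ of the voters. There are two standard ways to do so.
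\begin{itemize}
\item \textbf{Winning sets}~\cite{ELS15}. The committee is \emph{$\alpha$-winning} if, for each outsider $b$, at least $\alpha n$ voters prefer their own favorite member of $S$ to $b$.
\item \textbf{Dominating sets}~\cite{ABKKW06,CRW26a}. The committee is \emph{$\alpha$-dominating} if, for each outsider $b$, one member of $S$ is preferred to $b$ by at least $\alpha n$ voters.
\end{itemize}
We study both under the \emph{impartial culture} $\mathrm{IC}(n,m)$, in which the rankings are independent and uniform. Two extreme regimes are understood. For fixed $m>k$ and $n\to\infty$, the existence thresholds are $\frac{k}{k+1}$ and $\frac12$ (see~\cite{ELS15} and~\cite[Proposition A.1]{LQWX26}). For a large fixed $n$ and $m\to\infty$, the main theorems of Lin, Qin, Wang, and Xia~\cite{LQWX26} give the lower thresholds $\frac{k-1}{k}$ and $\frac{k-1}{2k}$. These iterated limits do not say which threshold, if either, applies to an election of a given size. The following question is left open in~\cite[Section 5]{LQWX26}.
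\begin{quote}
Where are the two thresholds when no relation between $n$ and $m$ is assumed?
\end{quote}

\subsection{Our Results}
Fix $k\ge1$. Let $A_\win$ be the largest $\alpha$ for which the random profile has an $\alpha$-winning committee of size $k$, and define $A_\dom$ in the same way. Our first result locates $A_\win$. For $c>0$, put
\[
\alpha^\star_\win(c)\coloneqq1-\inf_{t>0}\,\sup_{\theta>0}\ \frac1{\theta t}\left[(\theta-k)c-\ln\int_0^1\frac{k(1-z)^{k-1}}{(1+(e^t-1)z)^{\theta}}\dd z\right].
\]

\begin{theorem}[Proved in Sections~\ref{sec:threshold} and~\ref{sec:winning}]\label{thm:win}
There is a constant $C$, depending only on $k$, such that for all $n\ge1$, $m>k$, and $s\ge0$,
\begin{equation}\label{eq:window}
\Pr_{\mathrm{IC}(n,m)}\left[\left|A_\win-\alpha^\star_\win\Bigl(\frac{\ln m}{n}\Bigr)\right|>\frac{C+s}{\sqrt n}\right]\le\min\left\{2e^{-2s^2},\ \frac{C}{\ln m}\right\}.
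\end{equation}
The function $\alpha^\star_\win$ is continuous and decreases strictly from $\frac k{k+1}$ to $\frac{k-1}k$. Moreover,
\[
\alpha^\star_\win(c)=
\begin{cases}
\frac{k}{k+1}-\left(\sqrt{1+\frac1k}-1\right)\frac{k}{k+1}\sqrt{\frac{2c}{k+2}}+O(c)&\text{as }c\to0,\\[6pt]
\frac{k-1}{k}+\frac{1}{k^2c}\left(\ln\frac{k}{k-1}+o(1)\right)&\text{as }c\to\infty,\text{ if }k\ge2.
\end{cases}
\]
\end{theorem}

Our second result locates $A_\dom$, which equals $A_\win$ when $k=1$. Write $|x|$ for the sum of the coordinates of a nonnegative vector $x$. For weights $\lambda\in\R_{\ge0}^k$ and a point $u\in[0,1]^k$, let
\[
\Phi_\lambda(u)\coloneqq\ln\int_0^1\exp\Bigl(\sum_{j=1}^k\lambda_j\one[y<u_j]\Bigr)\dd y.
\]
Given $a\in(0,\infty)^k$, eliminate the variables of $\Phi_\lambda$ one by one, in nondecreasing order of $a_j$, by the operation $f\mapsto-a_j\ln\int_0^1e^{-f/a_j}\dd u_j$. Call the resulting number $F(\Phi_\lambda;a)$, and put
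\begin{equation}\label{eq:domformula}
\alpha^\star_\dom(c)\coloneqq1-\inf_{\lambda\in\R^k_{\ge0}\setminus\{0\}}\ \sup_{a\in(0,\infty)^k}\frac{(1-|a|)\,c+F(\Phi_\lambda;a)}{|\lambda|}.
\end{equation}

\begin{theorem}[Proved in Sections~\ref{sec:threshold}--\ref{sec:dominating}]\label{thm:dom}
The bound~\eqref{eq:window} also holds for $A_\dom$ and $\alpha^\star_\dom$. The function $\alpha^\star_\dom$ is continuous and satisfies $\frac{k-1}{2k}<\alpha^\star_\dom(c)<\frac12$ for all $c>0$. Moreover,
\[
\alpha^\star_\dom(c)=
\begin{cases}
\frac12-\left(\sqrt{1+\frac1k}-1\right)\sqrt{\frac c6}+O(c)&\text{as }c\to0,\\[6pt]
\frac{k-1}{2k}+\frac{k+1}{2k^2c}\bigl(\ln c+O(\ln\ln c)\bigr)&\text{as }c\to\infty.
\end{cases}
\]
For every $k\ge2$ and $c>0$, restricting~\eqref{eq:domformula} to $\lambda_1=\dots=\lambda_k$ gives a value strictly below $\alpha^\star_\dom(c)$.
\end{theorem}

Both main theorems of~\cite{LQWX26} follow by fixing $n$ and letting $m\to\infty$. The fixed-$m$ thresholds follow by letting $n\to\infty$. We also learn exactly how far each of these regimes extends.

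\begin{corollary}
Let $n\to\infty$, and let $m=m(n)>k$ be arbitrary. The pair $(A_\win,A_\dom)$ converges in probability to $(\frac k{k+1},\frac12)$ if and only if $\ln m=o(n)$. It converges in probability to $(\frac{k-1}k,\frac{k-1}{2k})$ if and only if $n=o(\ln m)$.
\end{corollary}

To see this, apply the theorems along subsequences on which $(\ln m)/n$ converges in $[0,\infty]$.

The order $n^{-1/2}$ cannot be improved uniformly in $m$. For $m=k+1$, each of $nA_\win$ and $nA_\dom$ is a maximum of finitely many binomial counts, and it fluctuates on the scale $\sqrt n$ by the multivariate central limit theorem. In the regime $m\to\infty$, the proofs in~\cite{LQWX26} have error $O(n^{-1/3})$ for dominating sets and the smaller error $O(n^{-1})$ for winning sets. Our error has no logarithmic factor, so the terms of order $\sqrt{(\ln m)/n}$ above dominate it as soon as $m\to\infty$.

\paragraph{Technical innovations.}
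A Chernoff bound on the strongest outsider is a sum over voters of a function $\Phi_\lambda$ of the committee's scores. We elect the committee that minimizes this sum, and we use a correlation inequality to show that this choice can only weaken the outsiders. In the other direction, a change of measure shows that the best Chernoff bound is attained against all committees at once.

It remains to find the minimum of the sum. We do so by duality and the second moment method. A logarithmic barrier in the dual problem gives each committee member enough slack to absorb the fluctuations of its likelihood ratio, and this makes the error uniform in $c$. The shape of the curves comes from Pr\'ekopa's theorem, which shows that a certain Lagrange multiplier exceeds $k$. That one inequality yields both the monotonicity in Theorem~\ref{thm:win} and the symmetry breaking in Theorem~\ref{thm:dom}.

\subsection{Other Related Work}

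\paragraph{Worst-case results.}
A $\frac12$-winning committee of six candidates always exists~\cite{CLRVW25}, and five are enough~\cite{NSL26}. Every election has a $(\frac12-\varepsilon)$-dominating set of size $O(\varepsilon^{-2})$~\cite{CRW26a,BCT25}. Charikar, Ramakrishnan, and Wang~\cite{CRW26b} recently proved a matching lower bound, which supersedes the worst-case corollary of~\cite{LQWX26} for large $k$. Ai and Yi~\cite{AY26} determined the order of the largest domination number of a majority tournament with a given number of voters. Our results concern typical profiles and do not change these bounds.

\paragraph{Random elections.}
The probability of a Condorcet winner among many candidates was studied by May~\cite{May71}, Sauermann~\cite{Sau22}, and Pittel~\cite{Pit25}. Berchenko and Liu~\cite{BL26} studied the size of the Smith set. The closest work to ours is~\cite{LQWX26}; see Table~\ref{tab}. We use the representation of IC by independent scores, as in~\cite{Sau22,LQWX26}. We also borrow three ideas from~\cite{LQWX26}: unselected candidates are stochastically worse than fresh ones, a challenger can imitate a mixture of committee members, and geometrically spaced scores are effective when $m$ is very large.

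\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
\bf Regime&\bf Winning&\bf Dominating&\bf Previously known case\\ \hline\hline
$\ln m=o(n)$&$1-\frac1{k+1}$&$\frac12$&$m$ fixed~\cite{ELS15,LQWX26}\\ \hline
$\ln m\sim cn$&$\alpha^\star_\win(c)$&$\alpha^\star_\dom(c)$&none\\ \hline
$n=o(\ln m)$&$1-\frac1k$&$\frac12-\frac1{2k}$&$m\to\infty$ first~\cite{LQWX26}\\ \hline
\end{tabular}
\caption{Thresholds for committees of size $k$ under IC as $n\to\infty$.}\label{tab}
\end{table}

\paragraph{Random energy models and covering lemmas.}
Minimizing a fixed sum over voters is a ground-state problem for a nonhierarchical random energy model. Such models were introduced by Bolthausen and Kistler~\cite{BK06}. Our functional $G$ below is a zero-temperature form of the Parisi formulas of Bolthausen and Kistler~\cite{BK10} and of Kistler and Sebastiani~\cite{KS21}. Similar second moment arguments prove the multivariate covering lemma of information theory~\cite{NEL15,LYV19}. For fixed $c$ and to first order, this part of our argument is therefore essentially known. We prove it in full because we need an $O(n^{-1/2})$ error for all $c$ at once.

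\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$. The letter $C$ and all implicit constants depend only on $k$, and $C$ may change from line to line. An integral with no stated measure is a Lebesgue integral over the unit cube.

\paragraph{Scores.}
Let $U_{v,b}$, for $v\in[n]$ and $b\in[m]$, be independent and uniform on $[0,1]$. Each voter prefers candidates with \emph{smaller} scores; this generates $\mathrm{IC}(n,m)$. A committee is a tuple $S=(s_1,\dots,s_k)$ of distinct candidates, and $U_{v,S}\coloneqq(U_{v,s_1},\dots,U_{v,s_k})$.

We treat the two notions together. For $u\in[0,1]^k$, set
\[
\text{winning: } d=1,\ z_1(u)=\min_ju_j;\qquad\text{dominating: } d=k,\ z_i(u)=u_i.
\]
For $b\notin S$ and $i\in[d]$, let $N_i(S,b)$ count the voters $v$ with $U_{v,b}<z_i(U_{v,S})$. Then
\[
B\coloneqq\frac1n\min_S\max_{b\notin S}\min_{i\in[d]}N_i(S,b)
\]
equals $1-A_\win$ or $1-A_\dom$, respectively. Each $N_i(S,b)$ is binomial with mean $\beta_0n$, where $\beta_0\coloneqq\int z_i$ is $\frac1{k+1}$ or $\frac12$, respectively.

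\paragraph{Standard tools.}
We use the following results; the first three can be found in~\cite{BLM13}.
\begin{itemize}
\item \emph{Harris's inequality.} For independent real variables, an increasing event $E$ and a decreasing event $E'$ satisfy $\Pr[E\cap E']\le\Pr[E]\Pr[E']$.
\item \emph{McDiarmid's inequality.} If $X$ is a function of $n$ independent inputs and changing one input changes $X$ by at most $1/n$, then $\Pr[|X-\E X|>s/\sqrt n]\le2e^{-2s^2}$.
\item \emph{The maximal inequality.} If each of $\xi_1,\dots,\xi_N$ is an average of $n$ independent centered variables bounded by $\delta$, then $\E\max_i|\xi_i|\le\delta\sqrt{2\ln(2N)/n}$.
\item \emph{Pr\'ekopa's theorem}~\cite{Pre73}. A marginal of a log-concave function is log-concave.
\end{itemize}
We also use basic facts on entropy~\cite{CT06}. For a probability density $\mu$ on a unit cube, let $D(\mu)\coloneqq\int\mu\ln\mu$. We only consider densities with $D(\mu)<\infty$. Pinsker's inequality states that $\int|\mu-1|\le\sqrt{2D(\mu)}$.

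\paragraph{Soft minima.}
Let $f:[0,1]^k\to\R$ be bounded and measurable, let $a\in(0,\infty)^k$, and write $M_jf\coloneqq-a_j\ln\int_0^1e^{-f/a_j}\dd u_j$. For an ordering $\sigma$ of $[k]$ and $c>0$, define
\[
F_\sigma(f;a)\coloneqq M_{\sigma(1)}\cdots M_{\sigma(k)}f,\qquad F\coloneqq\min_\sigma F_\sigma,\qquad G(f,c)\coloneqq\sup_a\{F(f;a)-c|a|\}.
\]
The functional $G$ is monotone in $f$, and $G(tf+r,c)=tG(f,c)+r$ for constants $t>0$ and $r$. It is convex and nonincreasing in $c$.

For a density $\mu$ on $[0,1]^k$, let $D^\sigma_j(\mu)$ be the $\mu$-expectation of the logarithm of the conditional density of $u_j$, given the coordinates that precede $j$ in $\sigma$. By the chain rule, $\sum_jD_j^\sigma(\mu)=D(\mu)$.

\begin{lemma}\label{lem:soft}
\leavevmode
\begin{enumerate}
\item[(a)] We have $F_\sigma(f;a)=\min_\mu\{\E_\mu f+\sum_ja_jD_j^\sigma(\mu)\}$. The minimizer $\mu^{\sigma,a}$ has successive conditional densities $h_j^\sigma$ with $|\ln h^\sigma_j|\le(\sup f-\inf f)/a_j$, and $\partial F_\sigma/\partial a_j=D_j^\sigma(\mu^{\sigma,a})$.
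\item[(b)] If $a_{\sigma(1)}\ge\dots\ge a_{\sigma(k)}$, then $F(f;a)=F_\sigma(f;a)$.
\item[(c)] If $f$ is symmetric, then $G(f,c)=\sup_{\theta>0}-\frac1\theta\bigl(kc+\ln\int e^{-\theta f}\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $\sigma$ to be the identity. Put $X_k=f$, $X_{j-1}=M_jX_j$, and $h_j=e^{(X_{j-1}-X_j)/a_j}$. Then $h_j$ is a conditional density for $u_j$ given $u_{<j}$. It obeys the stated bound because every $X_j$ lies between $\inf f$ and $\sup f$. Since $f=X_0-\sum_ja_j\ln h_j$,
\[
\E_\mu f+\sum_ja_jD_j^\sigma(\mu)=X_0+\sum_ja_j\,\E_\mu\ln\frac{\mu(u_j\mid u_{<j})}{h_j}\ge X_0=F_\sigma(f;a),
\]
with equality for $\mu=\prod_jh_j$. For this fixed $\mu$, the left side is an affine function of the coefficients $a_j$ that touches the smooth function $F_\sigma(f;\cdot)$ from above at $a$. This gives the derivative.

(b) Suppose that $i$ immediately precedes $j$. Swapping them raises $D_i^\sigma(\mu)$ and lowers $D_j^\sigma(\mu)$ by the same conditional mutual information. If $a_i\le a_j$, the swap does not increase the objective in (a).

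(c) By (a), $F$ is concave in $a$. It is also symmetric, so we may take all $a_j$ equal to some $1/\theta$. Then $F(f;a)=-\frac1\theta\ln\int e^{-\theta f}$.
\end{proof}

\begin{definition}[Plan]
A \emph{plan} is a probability distribution $(p_\sigma)$ on the orderings of $[k]$, together with a density $\mu^\sigma$ for each ordering. Its \emph{value} for $f$ is $\sum_\sigma p_\sigma\E_{\mu^\sigma}f$. Its $j$-th \emph{cost} is $\sum_\sigma p_\sigma D_j^\sigma(\mu^\sigma)$.
\end{definition}

Informally, a plan describes the scores that a voter should give to the committee. Choosing each member among $e^{cn}$ candidates lets us afford a cost of $c$ per member.

\begin{lemma}[Duality with slack]\label{lem:dual}
\leavevmode
\begin{enumerate}
\item[(a)] A plan whose costs are all at most $c$ has value at least $G(f,c)$.
\item[(b)] Let $0\le f\le1$ and $c,\varepsilon>0$. There are $a\in(0,\infty)^k$ and a plan with densities $\mu^{\sigma,a}$ whose $j$-th cost is $c-\varepsilon/a_j$ for each $j$ and whose value is at most $G(f,c)+k\varepsilon$.
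\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:soft}(a), $F(f;a)\le\sum_\sigma p_\sigma F_\sigma(f;a)$ is at most the value plus $c|a|$.

(b) Since $0\le F\le1$, the function $F(f;a)-c|a|+\varepsilon\sum_j\ln a_j$ attains its maximum at some $a\in(0,\infty)^k$. This function is a minimum of smooth functions indexed by $\sigma$. The convex hull of the gradients of those attaining the minimum at $a$ contains $0$, since otherwise some direction would increase all of them. Hence there is a distribution $p$, supported on orderings with $F_\sigma(f;a)=F(f;a)$, such that $\sum_\sigma p_\sigma D^\sigma_j(\mu^{\sigma,a})=c-\varepsilon/a_j$ for all $j$. The value of this plan is $F(f;a)-\sum_ja_j(c-\varepsilon/a_j)\le G(f,c)+k\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:stable}
For $f,g:[0,1]^k\to[0,1]$ and $0<c\le c'$,
\begin{align}
\bigl|G(f,c)-G(g,c)-\textstyle\int(f-g)\bigr|&\le\sqrt{2kc}\,\|f-g\|_\infty,\label{eq:stablef}\\
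0\le G(f,c)-G(f,c')&\le(c'-c)\sqrt{k/(2c)}.\label{eq:stablec}
\end{align}
\end{lemma}
\begin{proof}
Take the plan for $f$ from Lemma~\ref{lem:dual}(b), and let $\mu=\sum_\sigma p_\sigma\mu^{\sigma,a}$. By convexity, $D(\mu)\le kc$. Lemma~\ref{lem:dual}(a) gives $G(g,c)-G(f,c)\le\E_\mu(g-f)+k\varepsilon$. Apply Pinsker's inequality, let $\varepsilon\to0$, and exchange $f$ and $g$ to get~\eqref{eq:stablef}. With $g=\frac12$, this reads $|G(f,c)-\int f|\le\sqrt{kc/2}$. Hence $G(f,0+)=\int f$, and~\eqref{eq:stablec} follows from convexity in $c$.
\end{proof}

\paragraph{Threshold functions.}
For $\lambda\in\R^d_{\ge0}$, define
\[
L_\lambda(y,u)\coloneqq\sum_{i=1}^d\lambda_i\one[y<z_i(u)],\qquad
\Phi_\lambda(u)\coloneqq\ln\int_0^1e^{L_\lambda(y,u)}\dd y,\qquad
\nu_{\lambda,u}(y)\coloneqq e^{L_\lambda(y,u)-\Phi_\lambda(u)}.
\]
Thus $\nu_{\lambda,u}$ is a density on $[0,1]$, and $\Phi_\lambda$ is nondecreasing in each $u_j$. For $\lambda\ne0$, let $\varphi_\lambda\coloneqq\Phi_\lambda/|\lambda|\in[0,1]$, and put
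\begin{equation}\label{eq:beta}
\beta(c)\coloneqq\inf_{\lambda\ne0}\left\{\frac c{|\lambda|}+G(\varphi_\lambda,c)\right\}=\inf_{\lambda\neq0}\frac{c+G(\Phi_\lambda,c)}{|\lambda|}.
\end{equation}
We write $\beta_\win$ or $\beta_\dom$ when the case matters. By Lemma~\ref{lem:soft}(b) and (c), $\beta_\dom=1-\alpha^\star_\dom$ and $\beta_\win=1-\alpha^\star_\win$.

We often write $\lambda=tw$ with $t>0$ and $|w|=1$. The function $K(t)=\Phi_{tw}(u)$ is the cumulant generating function of a $[0,1]$-valued variable, so $0\le K''\le\frac14$. Since $(K/t)'=t^{-2}\int_0^trK''(r)\dd r$ and $|L_w-L_{w'}|\le\|w-w'\|_1$, we get
\begin{equation}\label{eq:phi}
0\le\partial_t\varphi_{tw}\le\frac18,\qquad|\varphi_{tw}-\varphi_{tw'}|\le\|w-w'\|_1,\qquad\lim_{t\to0}\varphi_{tw}=\sum_iw_iz_i.
\end{equation}
In particular, if $t<\sqrt c$, then raising $t$ to $\sqrt c$ does not increase $c/t+\varphi_{tw}(u)$ for any $u$. So \emph{the infimum in~\eqref{eq:beta} may be restricted to $|\lambda|\ge\sqrt c$}. Together with~\eqref{eq:stablec}, this shows that $\beta$ is continuous. Also, $\beta_0\le\int\varphi_\lambda\le\beta_0+|\lambda|/8$, so~\eqref{eq:stablef} gives
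\begin{equation}\label{eq:betazero}
|\beta(c)-\beta_0|\le C\sqrt c.
\end{equation}

\section{The Thresholds for All \texorpdfstring{$n$ and $m$}{n and m}}\label{sec:threshold}
In this section, $\ell\coloneqq\ln m$ and $c\coloneqq\ell/n$. We prove~\eqref{eq:window} for both notions in the following form.

\begin{theorem}\label{thm:main}
For all $n\ge1$, $m>k$, and $s\ge0$,
\[
\Pr\bigl[|B-\beta(c)|>(C+s)/\sqrt n\bigr]\le\min\{2e^{-2s^2},\,C/\ell\}.
\]
\end{theorem}

For a function $f$ on $[0,1]^k$, write $f[S]\coloneqq\frac1n\sum_vf(U_{v,S})$. Let $m_0$ be a sufficiently large constant depending only on $k$. We use three lemmas, whose proofs are deferred to Section~\ref{sec:deferred}. The first finds a committee with a small average.

\begin{lemma}\label{lem:cover}
Let $m\ge m_0$ and $0\le f\le1$. With probability at least $1-1/\ell$, some committee has $f[S]\le G(f,c)+C/\sqrt n$.
\end{lemma}

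The other two concern the best Chernoff bound for a given committee,
\[
V_S(x)\coloneqq\inf_{\lambda\ne0}\left\{\frac x{|\lambda|}+\varphi_\lambda[S]\right\}\qquad(x>0).
\]
They say that this bound is never much below $\beta(c)$, and that it is nearly attained.

\begin{lemma}\label{lem:uniform}
Let $m\ge m_0$. With probability at least $1-C/\ell$, every committee has $V_S(c)\ge\beta(c)-C/\sqrt n$.
\end{lemma}

\begin{lemma}\label{lem:challenger}
Fix $S$, $b\notin S$, and $x>0$. Conditionally on the scores of $S$, the probability that $\min_iN_i(S,b)\ge nV_S(x)-2\sqrt{kn}$ is at least $\frac12e^{-nx}$.
\end{lemma}

We now prove Theorem~\ref{thm:main}, assuming first that $m\ge m_0$.

\paragraph{Part 1 (positive side): $B\le\beta(c)+C/\sqrt n$.}
Fix $\lambda$ with $|\lambda|\ge\sqrt c$ that attains~\eqref{eq:beta} to within $1/\sqrt n$. Select the committee that minimizes $\varphi_\lambda[S]$, breaking ties by a fixed order. Let $E_S$ be the event that $S$ is selected. Let $E'_S$ be the event that some $b\notin S$ satisfies
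\[
\sum_i\lambda_iN_i(S,b)\ge n\Phi_\lambda[S]+\ell+\ln\ell.
\]
Condition on the scores of $S$. For each $b$, the expectation of $\exp(\sum_i\lambda_iN_i(S,b))$ is $\exp(n\Phi_\lambda[S])$. By Markov's inequality and a union bound, $E'_S$ has conditional probability at most $1/\ell$. In the remaining scores, $E_S$ is increasing and $E'_S$ is decreasing. Harris's inequality therefore gives
\[
\sum_S\Pr[E_S\cap E'_S]\le\frac1\ell\sum_S\Pr[E_S]=\frac1\ell.
\]
A minimum is at most a weighted average. So by Lemma~\ref{lem:cover}, with probability at least $1-2/\ell$, the selected committee shows that
\[
B\le\varphi_\lambda[S]+\frac{\ell+\ln\ell}{n|\lambda|}\le G(\varphi_\lambda,c)+\frac c{|\lambda|}+\frac C{\sqrt n}+\frac{\ln\ell}{\sqrt{n\ell}}\le\beta(c)+\frac{C+2}{\sqrt n}.
\]

\paragraph{Part 2 (negative side): $B\ge\beta(c)-C/\sqrt n$.}
Let $x=(\ell-2\ln\ell)/n$. Given the scores of $S$, the outsiders are independent. Hence the probability that none of them achieves the event in Lemma~\ref{lem:challenger} is at most $\exp(-(m-k)\ell^2/(2m))\le m^{-k-1}$. By a union bound over $S$, with probability at least $1-1/m$,
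\[
B\ge\min_SV_S(x)-2\sqrt{k/n}.
\]
As noted after~\eqref{eq:phi}, the infimum defining $V_S(x)$ may be restricted to $|\lambda|\ge\sqrt x$. Thus $V_S(c)-V_S(x)\le(c-x)/\sqrt x\le C/\sqrt n$. Lemma~\ref{lem:uniform} now gives the claim with probability at least $1-C/\ell$.

\paragraph{Conclusion.}
We have shown that $\Pr[|B-\beta(c)|>C/\sqrt n]\le C/\ell$ for $m\ge m_0$. Enlarge $m_0$ so that the right side is below $\frac12$. For $m<m_0$, there are boundedly many binomial variables $N_i(S,b)$, so $\E|B-\beta_0|\le C/\sqrt n$. In that case~\eqref{eq:betazero} also gives $|\beta(c)-\beta_0|\le C/\sqrt n$. Thus, for every $m>k$, a median of $B$ is within $C/\sqrt n$ of $\beta(c)$.

Changing one voter changes $B$ by at most $1/n$. By McDiarmid's inequality, $\E B$ is within $1/\sqrt n$ of the median, and the bound $2e^{-2s^2}$ follows. The bound $C/\ell$ is trivial for $m<m_0$ once $C\ge\ln m_0$. \qed

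\subsection{Deferred Proofs}\label{sec:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Form $\lceil\ell\rceil$ disjoint groups of candidates, each consisting of $k$ disjoint blocks of size $M=\lfloor m/(k\lceil\ell\rceil)\rfloor$. Let $c'=(\ln M)/n$ and $\varepsilon=\sqrt{2(k+1)/n}$. Take $a$ and $p$ from Lemma~\ref{lem:dual}(b), applied with $c'$ and $\varepsilon$.

Independently for each $v\in[n]$, draw $\sigma_v\sim p$ and then a vector $u^v\sim\mu^{\sigma_v,a}$. Let $E$ be the event that
\[
\frac1n\sum_vf(u^v)\le G(f,c')+(k+1)\varepsilon\qquad\text{and}\qquad\sum_v\ln h_j^{\sigma_v}(u^v)\le\ln M\quad\text{for all }j\in[k].
\]
The $j$-th sum on the right has mean $\ln M-n\varepsilon/a_j$ and variance at most $n/a_j^2$. The average on the left has mean at most $G(f,c')+k\varepsilon$ and variance at most $1/n$. By Chebyshev's inequality, each of the $k+1$ conditions fails with probability at most $1/(n\varepsilon^2)$. So $\Pr[E]\ge\frac12$, and we can fix $\sigma_1,\dots,\sigma_n$ for which
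\[
q(u^1,\dots,u^n)\coloneqq\one_E\prod_{j=1}^k\prod_{v=1}^nh_j^{\sigma_v}(u^v)
\]
has integral $\rho\ge\frac12$.

For $T\subseteq[k]$, let $q_T$ be obtained from $q$ by integrating out all $u^v_j$ with $j\notin T$. We claim that $q_T\le M^{|T|}$. On $E$, the factors with $j\in T$ have product at most $M^{|T|}$. The other factors integrate to $1$ if, for each $v$, we integrate in the reverse order of $\sigma_v$. This proves the claim.

Fix a group, and let $Z$ be the sum of $q(U_{1,S},\dots,U_{n,S})$ over the committees whose $j$-th member lies in the $j$-th block for each $j$. Then $\E Z=M^k\rho$. At most $M^{2k-|T|}$ pairs of these committees agree exactly in the positions $T$. Each such pair contributes $\int q_T^2\le M^{|T|}\rho$ to $\E Z^2$. Therefore
\[
\Pr[Z>0]\ge\frac{(\E Z)^2}{\E Z^2}\ge\frac{\rho}{2^k}\ge2^{-k-1}.
\]
If $Z>0$, some committee has $f[S]\le G(f,c')+(k+1)\varepsilon$. The groups are independent, so all of them fail with probability at most $(1-2^{-k-1})^\ell\le1/\ell$. Finally,~\eqref{eq:stablec} gives $G(f,c')\le G(f,c)+C(\ln\ell)/\sqrt{n\ell}$.
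\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
We first show that, for a fixed bounded $f$ and any $\eta\ge0$,
\begin{equation}\label{eq:lowertail}
\Pr\bigl[\min_Sf[S]<G(f,c+\eta)\bigr]\le e^{-n\eta}.
\end{equation}
Fix $a$, relabel the coordinates so that $a_1\ge\dots\ge a_k$, and let $X_j$ be as in the proof of Lemma~\ref{lem:soft}. For distinct $s_1,\dots,s_j$, let $R_j$ be the minimum of $nf[S]$ over committees beginning with these candidates. Let $\E_j$ denote expectation conditional on their scores, and put
\[
H_j\coloneqq\sum_vX_j(U_{v,s_1},\dots,U_{v,s_j})-\ell\sum_{i>j}a_i.
\]
We prove by downward induction on $j=k,\dots,1$ that
\[
\E_j\,e^{-R_j/a_j}\le e^{-H_j/a_j}\qquad\text{and}\qquad\E_{j-1}\,e^{-R_{j-1}/a_j}\le e^{-H_{j-1}/a_j}.
\]
The first inequality is an equality for $j=k$. For $j<k$, it follows from the second inequality for $j+1$ by Jensen's inequality, since $x\mapsto x^{a_{j+1}/a_j}$ is concave. To deduce the second inequality, use $e^{-R_{j-1}/a_j}\le\sum_{s_j}e^{-R_j/a_j}$. This sum has at most $m$ terms, and $\E_{j-1}e^{-H_j/a_j}=m^{-1}e^{-H_{j-1}/a_j}$ by the definition of $X_{j-1}$.

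Now $H_0=n(F(f;a)-c|a|)$. By Markov's inequality,
\[
\Pr\bigl[\min_Sf[S]\le F(f;a)-(c+\eta)|a|\bigr]\le e^{-n\eta|a|/a_1}\le e^{-n\eta}.
\]
Taking $a$ along a maximizing sequence gives~\eqref{eq:lowertail}.

Next we make the bound uniform in $\lambda$ by chaining. Give the set of $\lambda=tw$ with $0<t\le\ell$ the metric $|t-t'|+\|w-w'\|_1$. By~\eqref{eq:phi}, the map $\lambda\mapsto\varphi_\lambda$ is $1$-Lipschitz into the supremum norm. For each $j\ge0$, choose a net $\mathcal N_j$ of radius $\delta_j=2^{-j}\ell^{-2}$ and size at most $(C2^j\ell)^{3k}$. Let $\pi_j\lambda$ be a point of $\mathcal N_j$ nearest to $\lambda$, and set $\xi_S(\lambda)=\varphi_\lambda[S]-\int\varphi_\lambda$.

As $S$ and $\lambda$ vary, there are at most $m^k|\mathcal N_j||\mathcal N_{j+1}|$ increments $\xi_S(\pi_{j+1}\lambda)-\xi_S(\pi_j\lambda)$. Each is an average of $n$ independent centered variables bounded by $4\delta_j$. The maximal inequality gives
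\[
\E\sup_{S,\lambda}|\xi_S(\lambda)-\xi_S(\pi_0\lambda)|\le C\sum_{j\ge0}\delta_j\sqrt{\frac{\ell+j}n}\le\frac C{\ell\sqrt n}.
\]
So this supremum is at most $1/\sqrt n$ with probability at least $1-C/\ell$.

Apply~\eqref{eq:lowertail} to $\varphi_{\lambda'}$ for every $\lambda'\in\mathcal N_0$, with $n\eta=\ln(\ell|\mathcal N_0|)\le C\ln\ell$. By~\eqref{eq:stablec}, with probability at least $1-1/\ell$, we have $\varphi_{\lambda'}[S]\ge G(\varphi_{\lambda'},c)-C/\sqrt n$ for all $S$ and all $\lambda'\in\mathcal N_0$. When both events hold, every $S$ and every $\lambda$ with $0<|\lambda|\le\ell$ satisfy
\[
\varphi_\lambda[S]\ge G(\varphi_{\pi_0\lambda},c)+\int(\varphi_\lambda-\varphi_{\pi_0\lambda})-\frac C{\sqrt n}\ge G(\varphi_\lambda,c)-\frac{\sqrt{2kc}}{\ell^2}-\frac C{\sqrt n},
\]
where the last step uses~\eqref{eq:stablef}. Hence $c/|\lambda|+\varphi_\lambda[S]\ge\beta(c)-C/\sqrt n$ for these $\lambda$. The bound extends to $|\lambda|>\ell$, because $\varphi_{tw}\ge\varphi_{\ell w}$ for $t>\ell$ and $c/\ell=1/n$.
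\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:challenger}]
Let $\varepsilon=\sqrt{k/n}$ and $q=V_S(x)-\varepsilon$. By the definition of $V_S$,
\begin{equation}\label{eq:tilt}
(q+\varepsilon)|\lambda|-\Phi_\lambda[S]\le x\qquad\text{for all }\lambda\in\R^d_{\ge0}.
\end{equation}
So $q|\lambda|-\Phi_\lambda[S]$ tends to $-\infty$ as $|\lambda|\to\infty$, and it attains its maximum at some $\lambda$, possibly $0$. At that point, $\partial_{\lambda_i}\Phi_\lambda[S]\ge q$ for all $i$, with equality when $\lambda_i>0$.

Draw the scores of $b$ from the product density $\nu=\prod_v\nu_{\lambda,U_{v,S}}$. Then $N_i=N_i(S,b)$ has mean $n\,\partial_{\lambda_i}\Phi_\lambda[S]$ and variance at most $n/4$. With $\nu$-probability at least $\frac12$, every $N_i$ is within $\varepsilon n$ of its mean. On this event, $\min_iN_i\ge n(V_S(x)-2\varepsilon)$, and~\eqref{eq:tilt} gives
\[
\ln\nu=\sum_i\lambda_iN_i-n\Phi_\lambda[S]\le nx.
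\]
The event therefore has Lebesgue measure at least $\frac12e^{-nx}$.
\end{proof}

\section{\texorpdfstring{$\alpha$}{Alpha}-Winning Sets Between the Limits}\label{sec:winning}
We now study the shape of $\beta_\win$. Lemmas~\ref{lem:prekopa}--\ref{lem:small} are stated for both notions, since Section~\ref{sec:dominating} also needs them.

For a scalar $t$, write $\Phi_t$ for $\Phi_\lambda$ with the equal weights $\lambda=(t/d,\dots,t/d)$, and let
\[
\bar\beta(c)\coloneqq\inf_{t>0}\frac{c+G(\Phi_t,c)}t.
\]
Thus $\bar\beta_\win=\beta_\win$ and $\bar\beta_\dom\ge\beta_\dom$. The function $\bar\beta$ is continuous for the same reason as $\beta$.

The points $u_1,\dots,u_k$ cut $[0,1]$ into gaps of lengths $\Delta_0,\dots,\Delta_k$, from left to right. For uniform $u$, the vector $\Delta$ is uniform on the simplex. We have
\[
\Phi_t=\ln\sum_{j=0}^k\Delta_je^{tW_j},
\]
where $W_j=\one[j=0]$ for winning sets and $W_j=1-j/k$ for dominating sets. Define
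\[
\psi(t,\theta)\coloneqq-\ln\int e^{-\theta\Phi_t},\qquad\mu_{t,\theta}\coloneqq e^{\psi(t,\theta)-\theta\Phi_t}.
\]

\begin{lemma}\label{lem:prekopa}
If $t>0$ and $0<\theta<k+1$, then $t\,\partial_t\psi(t,\theta)>\psi(t,\theta)$.
\end{lemma}
\begin{proof}
We use the classical single-integral form of a Dirichlet average (see Carlson~\cite{Car63}). Let $Y_0,\dots,Y_k$ be independent standard exponential variables. Then $Y_j=R\Delta_j$, where $\Delta$ is uniform on the simplex and $R$ is an independent Gamma variable of shape $k+1$. Note that $\E R^{-\theta}<\infty$. From $x^{-\theta}=\Gamma(\theta)^{-1}\int_\R\exp(\theta r-e^rx)\dd r$, we get
\[
\E R^{-\theta}\cdot e^{-\psi(t,\theta)}=\E\Bigl(\sum_jY_je^{tW_j}\Bigr)^{-\theta}=\frac1{\Gamma(\theta)}\int_\R\frac{e^{\theta r}}{\prod_j(1+e^{r+tW_j})}\dd r.
\]
The integrand is log-concave in $(r,t)$. By Pr\'ekopa's theorem, $\psi$ is convex in $t$. Since $\psi(0,\theta)=0$, the claim can fail only if $\psi(\cdot,\theta)$ is linear on $[0,t]$.

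Let $\varsigma^2>0$ be the variance of $W_j$ for uniform $j\in\{0,\dots,k\}$. At $t=0$ and for uniform $u$, the variance of $\partial_t\Phi_t=\sum_j\Delta_jW_j$ is $\varsigma^2/(k+2)$, and the mean of $\partial_t^2\Phi_t$ is $(k+1)\varsigma^2/(k+2)$. Hence $\partial_t^2\psi(0,\theta)=\theta(k+1-\theta)\varsigma^2/(k+2)>0$, which rules out linearity.
\end{proof}

\begin{lemma}\label{lem:theta}
For every $c>0$, the infimum defining $\bar\beta(c)$ is less than $1$ and is attained at some $t$. For this $t$, there is a $\theta>k$ with $D(\mu_{t,\theta})=kc$ and $G(\Phi_t,c)=\E_{\mu_{t,\theta}}\Phi_t$. The function $\bar\beta$ is strictly increasing.
\end{lemma}
\begin{proof}
Fix any $t>0$. By Lemma~\ref{lem:soft}(c), $G(\Phi_t,c)=\sup_\theta(\psi(t,\theta)-kc)/\theta$. Direct differentiation gives
\[
D(\mu_{t,\theta})=\psi-\theta\,\partial_\theta\psi,\qquad
\partial_\theta D(\mu_{t,\theta})=\theta\Var_{\mu_{t,\theta}}\Phi_t>0,\qquad
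\partial_\theta\frac{\psi-kc}\theta=\frac{kc-D(\mu_{t,\theta})}{\theta^2}.
\]
As $\theta\to0$, we have $D(\mu_{t,\theta})\to0$. The function $\Phi_t$ is positive almost everywhere and has essential infimum $0$. So, as $\theta\to\infty$, the density $\mu_{t,\theta}$ concentrates on sets of arbitrarily small volume, and $D(\mu_{t,\theta})\to\infty$. The supremum is therefore attained at the unique $\theta$ with $D(\mu_{t,\theta})=kc$, where it equals $\partial_\theta\psi=\E_{\mu_{t,\theta}}\Phi_t$. By the implicit function theorem, $G(\Phi_t,c)$ is smooth in $(t,c)$, with
\begin{equation}\label{eq:envelope}
\partial_tG=\partial_t\psi/\theta,\qquad\partial_cG=-k/\theta.
\end{equation}

We next show that the infimum over $t$ is attained. The objective tends to $\infty$ as $t\to0$. As $t\to\infty$, we have $\Phi_t/t\to1$ almost everywhere. Lemma~\ref{lem:soft}(c) then gives $\liminf G(\Phi_t/t,c)\ge1-kc/\theta$ for every $\theta$, so the objective tends to $1$.

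To find a value below $1$, choose $\gamma>1$ with $\gamma-1-\ln\gamma=c$. Let $\mu$ make the variables $-\ln u_j$ independent and exponential with mean $\gamma$. Then every $D_j^\sigma(\mu)$ equals $c$, so $G(\Phi_t,c)\le\E_\mu\Phi_t$ by Lemma~\ref{lem:dual}(a). As $t\to\infty$, the function $\Phi_t-t$ decreases to $\ln\Delta_0\le\ln u_1$, and $\E_\mu\ln u_1=-\gamma<-c$. Hence $c+G(\Phi_t,c)<t$ for large $t$.

At a minimizing $t$, we have $t\,\partial_tG=c+G$. By~\eqref{eq:envelope}, this reads
\[
t\,\partial_t\psi-\psi=(\theta-k)c.
\]
If $\theta\le k$, this contradicts Lemma~\ref{lem:prekopa}. Thus $\theta>k$ and $\partial_c(c+G)=1-k/\theta>0$. Keeping $t$ fixed, we see that $\bar\beta(c')<\bar\beta(c)$ for all $c'$ slightly below $c$. So on any compact interval, the continuous function $\bar\beta$ can attain its minimum only at the left endpoint. This is strict monotonicity.
\end{proof}

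\begin{lemma}[Small $c$]\label{lem:small}
As $c\to0$, we have $\beta(c)=\beta_0+(\sqrt{1+1/k}-1)\,\gamma\sqrt{2c}+O(c)$. Here $\gamma^2=\frac{k^2}{(k+1)^2(k+2)}$ for winning sets, and $\gamma^2=\frac1{12}$ for dominating sets.
\end{lemma}
\begin{proof}
Let $g_w=\sum_iw_iz_i$, and let $v_w=\int\Var_y L_w(y,u)\dd u$, where $y$ is uniform. For winning sets, $v_w=\int z_1(1-z_1)=\frac k{(k+1)(k+2)}$ and $k\Var z_1=\gamma^2$. For dominating sets,
\[
v_w=\sum_{i,j}w_iw_j\int\bigl(\min\{u_i,u_j\}-u_iu_j\bigr)=\frac{1+\|w\|_2^2}{12}.
\]
In both cases, $\min_wv_w=(1+1/k)\gamma^2$.

For a bounded nonconstant random variable $g$, expanding the cumulant generating function gives, as $x\to0$,
\[
\sup_{\theta>0}-\frac1\theta\bigl(x+\ln\E e^{-\theta g}\bigr)=\E g-\sqrt{2x\Var g}+O(x).
\]
For winning sets, apply this with $g=z_1$ and $x=kc$. For dominating sets, $F(g_w;a)$ splits into a sum over coordinates. By homogeneity, $G(g_w,c)$ then equals the left side with $g=u_1$ and $x=c$, for every $w$. In both cases, $G(g_w,c)=\beta_0-\gamma\sqrt{2c}+O(c)$.

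Taylor's theorem gives $\varphi_{tw}=g_w+\frac t2\Var_yL_w+O(t^2)$, uniformly in $u$ and $w$. Fix a large constant $K$. For $t\le K\sqrt c$, it follows from~\eqref{eq:stablef} that
\[
G(\varphi_{tw},c)=\beta_0-\gamma\sqrt{2c}+tv_w/2+O(c).
\]
The minimum of $c/t+tv_w/2$ is $\sqrt{2cv_w}$, and it is attained in this range. Larger $t$ cannot do better, because $G(\varphi_{tw},c)$ is nondecreasing in $t$ and $Kv_w/2>\sqrt{2v_w}$. Minimizing over $w$ finishes the proof.
\end{proof}

\begin{lemma}[Large $c$]\label{lem:largewin}
Let $k\ge2$ and $\kappa=\ln\frac k{k-1}$. As $c\to\infty$, we have $\beta_\win(c)=\frac1k-\frac{\kappa+o(1)}{k^2c}$.
\end{lemma}
\begin{proof}
Substitute $x=(e^t-1)z_1$. As $t\to\infty$, dominated convergence gives
\[
(e^t-1)e^{-\psi(t,k)}=\int_0^{e^t-1}\Bigl(1-\frac x{e^t-1}\Bigr)^{k-1}\frac{k\dd x}{(1+x)^k}\longrightarrow\frac k{k-1}.
\]
So $\psi(t,k)=t-\kappa+o(1)$. The same substitution shows that $\E_{\mu_{t,k}}\Phi_t=O(1)$, and hence $D(\mu_{t,k})=t+O(1)$. For large $c$, choose $t=kc+O(1)$ with $D(\mu_{t,k})=kc$. For this $t$, the supremum over $\theta$ is attained at $\theta=k$, so
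\[
\beta_\win(c)\le\frac{\psi(t,k)}{kt}=\frac1k-\frac{\kappa+o(1)}{k^2c}.
\]
Conversely, a minimizing $t$ satisfies $t\ge c/\beta_\win(c)\ge kc$. Choosing $\theta=k$ gives $\beta_\win(c)\ge\psi(t,k)/(kt)$, which is the matching lower bound.
\end{proof}

Together with Theorem~\ref{thm:main}, these lemmas prove Theorem~\ref{thm:win} for $k\ge2$. For $k=1$ the two notions coincide, and the remaining limit $c\to\infty$ is given by Lemma~\ref{lem:largedom}.

\section{\texorpdfstring{$\alpha$}{Alpha}-Dominating Sets Between the Limits}\label{sec:dominating}
In this section, all notation refers to dominating sets. The infimum in~\eqref{eq:beta} is attained. Indeed, $\beta(c)\le\bar\beta(c)<1$, and the objective is continuous and tends to $\infty$ as $\lambda\to0$. Also, $\Phi_\lambda$ is at least the function $\Phi_{|\lambda|}$ of the winning case, so the objective tends to $1$ as $|\lambda|\to\infty$.

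Our lower bounds use one choice of $a$. Given $\lambda=tw$, label the coordinates so that $w_1\ge\dots\ge w_k$, and write $D_j$ for $D_j^\sigma$ with $\sigma$ the identity. Taking $a=w$ in Lemma~\ref{lem:soft} gives a density $\mu$, bounded above and away from $0$, with
\begin{equation}\label{eq:aw}
c+G(\Phi_\lambda,c)\ge\E_\mu\Phi_\lambda+\sum_jw_jD_j(\mu).
\end{equation}
If $w_j=0$, then $\Phi_\lambda$ does not depend on $u_j$. The operator $M_j$ then acts trivially, and we let $a_j\to0$ instead.

\begin{lemma}\label{lem:half}
For every $c>0$, we have $\beta(c)>\frac12$.
\end{lemma}
\begin{proof}
Take a minimizing $\lambda=tw$ and the density $\mu$ from~\eqref{eq:aw}. Let $\rho=\sum_jw_j\mu_j$, where $\mu_j$ is the marginal density of $u_j$. By convexity, $\sum_jw_jD_j(\mu)\ge\sum_jw_jD(\mu_j)\ge D(\rho)$. For every $u$,
\[
\Phi_\lambda(u)+D(\rho)=\int_0^1L_\lambda(y,u)\rho(y)\dd y+\int_0^1\rho\ln\frac{\rho}{\nu_{\lambda,u}}.
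\]
The first term has $\mu$-expectation $t\Pr[y<y']=t/2$, where $y,y'$ are independent samples from $\rho$. The second term is positive unless $\rho=\nu_{\lambda,u}$. The latter is a step function with a jump at $u_1$, so this equality has $\mu$-probability $0$. Hence the right side of~\eqref{eq:aw} exceeds $t/2$.
\end{proof}

\begin{lemma}[Large $c$]\label{lem:largedom}
As $c\to\infty$, both $\beta(c)$ and $\bar\beta(c)$ equal
\[
\frac{k+1}{2k}-\frac{k+1}{2k^2c}\bigl(\ln c+O(\ln\ln c)\bigr).
\]
\end{lemma}
\begin{proof}
Use the coordinates $x_j=-\ln u_j$, and write $\mathcal H$ for differential entropy. Then $D_j(\mu)=\E x_j-\mathcal H(x_j\mid x_{<j})$.

\emph{Upper bound on $\bar\beta$.} Let $R=c/\ln c$, and define $\tau$ by
\[
c=\frac{(k+1)\tau}2-\frac R2+\frac12-\frac{\ln R}k.
\]
For large $c$, we have $\tau>R>1$. Take independent uniform variables $\xi\in[0,R]$ and $\zeta_1,\dots,\zeta_k\in[0,1]$, and set $x_j=j\tau-\xi+\zeta_j$. Then $0<x_1<\dots<x_k$, and
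\[
\mathcal H(x)\ge\mathcal H(x_1)+\sum_{j\ge2}\mathcal H(x_j\mid\xi,\zeta_{<j})\ge\ln R.
\]
Let $\mu$ be the law of $(e^{-x_j})_j$ after a uniformly random permutation of the coordinates. By convexity, $D(\mu)\le\sum_j\E x_j-\ln R=kc$. By symmetry, the plan that uses $\mu$ with a uniformly random ordering has all costs at most $c$.

With $t=k\tau$, we have $e^{\Phi_t}\le1+\sum_je^{j\tau-x_j}\le(k+1)e^\xi$. Lemma~\ref{lem:dual}(a) gives
\[
c+G(\Phi_t,c)\le c+\frac R2+\ln(k+1)=\frac{k+1}{2k}\,t-\frac{\ln R}k+O(1).
\]
Since $t=\frac{2kc}{k+1}(1+O(1/\ln c))$, the upper bound follows.

\emph{Lower bound on $\beta$.} Take a minimizing $\lambda=tw$ and the density $\mu$ from~\eqref{eq:aw}. For large $c$, the upper bound gives $t\ge c/\beta(c)\ge\frac{2kc}{k+1}\ge1$. Put
\[
K_j=\sum_{i:\,u_i\ge u_j}\lambda_i,\qquad r_j=\Phi_\lambda(u)-K_j+x_j,\qquad\eta_j=\E_\mu r_j.
\]
Restricting the integral in $\Phi_\lambda$ to $y<u_j$ shows that $r_j\ge0$. Almost surely, $\sum_jw_jK_j=t(1+\|w\|_2^2)/2$. So the right side of~\eqref{eq:aw} equals
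\begin{equation}\label{eq:slack}
\frac t2\bigl(1+\|w\|_2^2\bigr)+\sum_jw_j\bigl(\eta_j-\mathcal H(x_j\mid x_{<j})\bigr).
\end{equation}
We bound the entropies using $\mathcal H(X)\le1+\ln(2\E|X|)$, the maximum-entropy property of the Laplace law. Since $0\le x_1\le t+r_1$,
\[
\mathcal H(x_1)\le\ln t+\ln(1+\eta_1)+C.
\]
Let $\pi$ be the relative order of $u_1,\dots,u_k$. Given $\pi$, the variables $x_j-x_1$ and $r_j-r_1$ differ by a constant. Hence, for $j\ge2$,
\[
\mathcal H(x_j\mid x_{<j})\le\mathcal H(x_j-x_1)\le\ln k!+\mathcal H(r_j-r_1\mid\pi)\le\ln(1+\eta_1)+\ln(1+\eta_j)+C.
\]
Now $\eta_j\ge\ln(1+\eta_j)$, and $w_1\eta_1-\ln(1+\eta_1)\ge-C$ because $w_1\ge1/k$. So the sum in~\eqref{eq:slack} is at least $-w_1\ln t-C$. With $\delta=w_1-1/k$, we have $\|w\|_2^2\ge1/k+\delta^2$ and $t\delta^2/2-\delta\ln t\ge-(\ln t)^2/(2t)\ge-1$. Therefore
\[
\beta(c)\ge\frac{k+1}{2k}-\frac{\ln t+C}{kt}.
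\]
The right side is increasing for large $t$, and $t\ge\frac{2kc}{k+1}$. This gives the lower bound.
\end{proof}

Since $\bar\beta$ is strictly increasing, it follows that $\beta(c)\le\bar\beta(c)<\frac{k+1}{2k}$ for every $c>0$. Only the symmetry breaking remains.

\begin{lemma}[Equal weights are suboptimal]\label{lem:break}
If $k\ge2$, then $\beta(c)<\bar\beta(c)$ for every $c>0$.
\end{lemma}
\begin{proof}
Take $t$ and $\theta>k$ from Lemma~\ref{lem:theta}, and let $\mu=\mu_{t,\theta}$. For small $\delta$, set
\[
\lambda(\delta)=\Bigl(\frac tk+\delta,\ \frac tk-\delta,\ \frac tk,\dots,\frac tk\Bigr),\qquad
J(\delta,\vartheta)=-\frac1\vartheta\Bigl(kc+\ln\int e^{-\vartheta\Phi_{\lambda(\delta)}}\Bigr).
\]
By the implicit function theorem, there is a smooth function $\theta(\delta)$ with $\theta(0)=\theta$ such that the density $\mu_\delta\propto e^{-\theta(\delta)\Phi_{\lambda(\delta)}}$ has $D(\mu_\delta)=kc$. Then $\E_{\mu_\delta}\Phi_{\lambda(\delta)}=J(\delta,\theta(\delta))$.

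\emph{Step 1: the perturbed density is affordable.} The vectors $(D_j^\sigma(\mu_\delta))_{j\in[k]}$ depend continuously on $\delta$ and lie in the hyperplane with coordinate sum $kc$. At $\delta=0$, they are the permutations of the vector $(D_j(\mu))_j$, because $\mu$ is symmetric.

This vector is not constant. Indeed, $D_k(\mu)-D_1(\mu)$ is the mutual information between $u_k$ and the other coordinates. On the region $u_1<\dots<u_k$, the function $e^{\Phi_t}$ is affine with a positive coefficient on each $u_j$. Hence $\partial_{u_1}\partial_{u_k}\ln\mu\ne0$ there, and the mutual information is positive.

The permutations of a nonconstant vector affinely span the hyperplane. So their average $(c,\dots,c)$ lies in the relative interior of their convex hull, and it stays in the convex hull for small $\delta$. Thus some plan with all densities equal to $\mu_\delta$ has all costs equal to $c$. By Lemma~\ref{lem:dual}(a),
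\[
G(\Phi_{\lambda(\delta)},c)\le J(\delta,\theta(\delta)).
\]

\emph{Step 2: the second variation.} Exchanging $u_1$ and $u_2$ shows that $J(\delta,\vartheta)$ and $\theta(\delta)$ are even in $\delta$. Also, $\partial_\vartheta J(0,\theta)=0$. Hence
\[
J(\delta,\theta(\delta))=G(\Phi_t,c)+\frac{\delta^2}2\,\partial_\delta^2J(0,\theta)+o(\delta^2).
\]
Let $P$ be the mass that $\nu_{\lambda(0),u}$ gives to the interval between $u_1$ and $u_2$. At $\delta=0$, we have $\partial_\delta\Phi_{\lambda(\delta)}=\operatorname{sign}(u_1-u_2)P$, which has $\mu$-mean $0$, and $\partial_\delta^2\Phi_{\lambda(\delta)}=P(1-P)$. Therefore
\[
\partial_\delta^2J(0,\theta)=\E_\mu\bigl[P(1-P)-\theta P^2\bigr].
\]

\emph{Step 3: the second variation is negative.} Condition on the relative order of the coordinates. The interval between $u_1$ and $u_2$ then consists of $r$ gaps, where $1\le r\le k-1$. Let $Q=|u_1-u_2|$. Condition also on the proportions among the gaps inside this interval, and on the proportions among those outside it. Under Lebesgue measure, $Q$ then has the $\mathrm{Beta}(r,k+1-r)$ law. For some positive constants $\omega_0,\omega_1$, we have
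\[
e^{\Phi_t}=\omega_1Q+\omega_0(1-Q),\qquad P=\omega_1Qe^{-\Phi_t}.
\]
Under $\mu$, the variable $s=\ln\frac Q{1-Q}$ therefore has conditional density proportional to $Q^r(1-Q)^{k+1-r}e^{-\theta\Phi_t}$. This density vanishes as $s\to\pm\infty$, and its logarithmic derivative is $r-(k+1)Q-\theta(P-Q)$. Since $\mathrm dP/\mathrm ds=P(1-P)$, integration by parts gives, conditionally,
\[
\E\bigl[P(1-P)-\theta P^2\bigr]=-\E\bigl[P\,\bigl(r-(k+1-\theta)Q\bigr)\bigr].
\]
The right side is negative, because $r\ge1$, $0<Q<1$, and $\theta>k$.

It follows that $G(\Phi_{\lambda(\delta)},c)<G(\Phi_t,c)$ for small $\delta\ne0$. Since $|\lambda(\delta)|=t$, we conclude that $\beta(c)<\bar\beta(c)$.
\end{proof}

Theorem~\ref{thm:main}, Lemma~\ref{lem:small}, and Lemmas~\ref{lem:half}--\ref{lem:break} together prove Theorem~\ref{thm:dom}.

\section{Discussion}
For each fixed committee size, the thresholds under IC are now determined for every relation between $n$ and $m$. Several finer questions remain open.
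\begin{itemize}
\item Is $\alpha^\star_\dom$ decreasing when $k\ge2$? We proved that it lies strictly between its two limits and that its equal-weight version is strictly decreasing. We have not proved that the curve itself is monotone. By Lemma~\ref{lem:break}, a proof would have to handle unequal weights.
\item Are the optimal weights in~\eqref{eq:domformula} pairwise distinct? Lemma~\ref{lem:break} shows only that they are not all equal.
\item How large are the fluctuations of $A_\win$ and $A_\dom$ when $c$ is fixed? The order $n^{-1/2}$ is forced by elections with few candidates, and it may be far from the truth when $m$ is exponential in $n$.
\item What happens when $k$ grows with $n$? Our constants depend on $k$, and we have not tried to optimize them.
\end{itemize}

\end{document}
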